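\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{pr}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn*}{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Unique asymptotic models without Asymptotic $\ell_p$ subspaces]{A short construction of spaces with a unique $\ell_p$ asymptotic model and no Asymptotic $\ell_p$ subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros, Georgiou, Manoussakis and Motakis proved that for each $1\le p<\infty$ some reflexive space with an unconditional basis has $\ell_p$ as its uniformly unique joint spreading model and yet has no Asymptotic $\ell_p$ subspace. We give a short proof based on a different space. Its norm adds up Tsirelson-type seminorms with geometric weights. Consequently every normalized block sequence has, along a subsequence, a summable profile of seminorms, and averaging translates this profile. This takes the place of tree analyses, rapidly increasing sequences, auxiliary spaces and basic inequalities. The case $p>1$ follows by convexification.
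\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns a question raised by Halbeisen and Odell \cite{HO}. For a Banach space $X$ with a basis, write $\mathscr{F}_b(X)$ for the collection of its normalized block sequences.

\begin{pr}
Suppose that all asymptotic models generated by sequences in $\mathscr{F}_b(X)$ are equivalent. Must some subspace of $X$ be Asymptotic $\ell_p$ or Asymptotic $c_0$?
\end{pr}

In the terminology of \cite{AM}, a hereditary property is \emph{completely separated} from a weaker one if some space has the weaker property while none of its subspaces has the stronger. The problem is about the first two of the following successively weaker properties, the last three being taken with respect to $\mathscr{F}_b(X)$.
\begin{itemize}
\item[(a)$_p$] Being Asymptotic $\ell_p$.
\item[(b)$_p$] Having $\ell_p$ as a uniformly unique joint spreading model or, equivalently, as a unique asymptotic model.
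\item[(c)$_p$] Having $\ell_p$ as a uniformly unique spreading model.
\item[(d)$_p$] Having $\ell_p$ as a unique spreading model.
\end{itemize}
For $1\le p<\infty$, Argyros and Motakis \cite{AM} completely separated (b)$_p$ from (c)$_p$, and (c)$_p$ from (d)$_p$. Spaces satisfying (b)$_p$ but not (a)$_p$ were found in \cite{BLMS} for $p>1$ and in \cite{AGM} for $p=1$. For $c_0$, by contrast, the first two properties coincide among separable spaces without a copy of $\ell_1$ \cite{FOSZ}. The problem was settled by Argyros, Georgiou, Manoussakis and Motakis, whose theorem we reprove.

\begin{thm}[\cite{AGMM}]\label{main}
Let $1\le p<\infty$. There is a reflexive Banach space $\X^{(p)}$ with an unconditional basis such that
\begin{itemize}
\item[(i)] $\ell_p$ is its uniformly unique joint spreading model with respect to $\mathscr{F}_b(\X^{(p)})$;
\item[(ii)] none of its subspaces is Asymptotic $\ell_p$.
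\end{itemize}
\end{thm}

We keep the general plan of \cite{AGM,AGMM}. A coding in the style of Maurey and Rosenthal \cite{MR} forbids certain weights to occur together. An argument with measures shows that arrays can avoid the prohibition, while dependent sequences of exact vectors cannot. From \cite{AM} we take the requirement that weights increase along an admissible family, a form of the saturation under constraints of Odell and Schlumprecht \cite{OS}, and the idea of merging families of equal weight into one of higher Schreier order.

The simplification comes from the norm. It is built from seminorms $\|\cdot\|_a$ of mixed Tsirelson type \cite{AD}, associated with the Schreier family $\Sc_a$ and the weight $4^{-a}$, but it \emph{adds} them rather than taking their maximum. Implicit norms involving sums of seminorms are not new; see \cite{E,OS}. What we exploit is that, for a block sequence $(y_k)_k$, the sum makes the profile $(\lim_k\|y_k\|_a)_a$ summable, while the geometric weights cause averaging to translate it. Exact vectors are then obtained by a single averaging of an arbitrary block sequence. Thus the rapidly increasing sequences, auxiliary spaces and basic inequalities of \cite{AGMM} are not needed. Our constraint involves only one level of the recursion, so tree analyses and the inductions over their levels also disappear. Finally, one construction serves all $p$.

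Sections \ref{s:prelim}--\ref{s:measures} contain the definitions and three elementary lemmas. Part 1 treats $p=1$, and Part 2 deduces the general case. We quote only the basic properties of the Schreier families and textbook facts from \cite{LT1,LT2}. As a by-product, Remark \ref{trees} answers the $c_0$ case of a question from \cite{AGMM}.

\section{Preliminaries}\label{s:prelim}

\begin{notn*}
Scalars are real, subspaces are closed and infinite dimensional, and intervals are intervals of $\N=\{1,2,\ldots\}$. For non-empty finite $E,F\subset\N$, the relations $E<F$ and $E\le F$ mean $\max E<\min F$ and $\max E\le\min F$. In such relations an integer stands for a singleton, and a vector of $c_{00}$ stands for its support. The restriction of $x\in c_{00}$ to $E$ is $Ex$. A \emph{lattice seminorm} on $c_{00}$ is a seminorm for which $|x|\le|y|$ implies $\|x\|\le\|y\|$.
\end{notn*}

\subsection{Schreier Families}
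The family $\Sc_0$ consists of the singletons and $\emptyset$. The family $\Sc_{n+1}$ consists of $\emptyset$ and all unions of sets $E_1,\ldots,E_d\in\Sc_n$ with $d\le E_1<\cdots<E_d$. Sets $E_1<\cdots<E_d$ are \emph{$\Sc_n$-admissible} if $\{\min E_r:r\le d\}\in\Sc_n$, and vectors are $\Sc_n$-admissible if their supports are.

We use the following standard facts \cite{AA,AD}. The families $\Sc_n$ increase with $n$. Each is compact in $\{0,1\}^\N$, hereditary (closed under taking subsets) and spreading (closed under moving elements to the right). Moreover,
\begin{equation}\label{convolution}
\Sc_{n+j}=\Big\{\bigcup\nolimits_r E_r:\ (E_r)_r\text{ is an $\Sc_n$-admissible sequence in }\Sc_j\Big\}.
\end{equation}

\subsection{Special Convex Combinations}
The next lemma is the well-known existence of special convex combinations \cite{AD,AMT}. We include the proof.

\begin{lem}\label{scc}
Let $n\ge0$, $\delta>0$, and let $M\subset\N$ be infinite. There is a probability measure $\lambda$ on $M$ such that $\supp\lambda\in\Sc_{n+1}$ and $\lambda(H)<\delta$ for every $H\in\Sc_n$.
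\end{lem}

\begin{proof}
Fix an integer $d>2/\delta$. For $n=0$, take the uniform measure on $d$ points of $M\cap[d,\infty)$. For $n\ge1$, induction gives probability measures $d\le\lambda_1<\cdots<\lambda_d$ on $M$, with supports in $\Sc_n$, such that
\[
\lambda_i(H)<\frac{\delta}{2\max\supp\lambda_{i-1}}\qquad(i\ge2,\ H\in\Sc_{n-1}).
\]
Let $\lambda$ be their average. Suppose that $H\in\Sc_n$ and that $i$ is least with $\lambda_i(H)>0$. Then $H$ is a union of at most $\max\supp\lambda_i$ members of $\Sc_{n-1}$. Hence $\lambda_{i'}(H)<\delta/2$ for $i'>i$, and $\lambda(H)\le 1/d+\delta/2<\delta$.
\end{proof}

\section{Asymptotic structures}

\begin{dfn}[\cite{AGLM}]
Normalized sequences $(y^i_k)_k$, $1\le i\le l$, \emph{generate a joint spreading model} if, for every $n$ and every $l\times n$ scalar matrix $(c_{ij})$, the numbers
\[
\Big\|\sum_{i=1}^l\sum_{j=1}^n c_{ij}\,y^i_{s_i(j)}\Big\|,\qquad
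s_1(1)<\cdots<s_l(1)<s_1(2)<\cdots<s_l(n),
\]
converge as $s_1(1)\to\infty$. The model is the array of matrix units, with the seminorm given by these limits. We call $\ell_p$ the \emph{uniformly unique joint spreading model} of $X$ with respect to $\mathscr{F}_b(X)$ if, for a single constant $C$, all models generated by sequences in $\mathscr{F}_b(X)$ are $C$-equivalent to the unit vector basis of $\ell_p$.
\end{dfn}

By Ramsey's theorem, any finitely many normalized sequences generate a joint spreading model along a common subsequence.

\begin{dfn}[\cite{MMT}]
Consider a game of $d$ rounds in a Banach space $Y$. In round $i$, player (S) names a finite codimensional subspace $Y_i$, and player (V) replies with a unit vector $v_i\in Y_i$. The space $Y$ is \emph{Asymptotic $\ell_p$} if there is a constant $C$ such that, for every $d$, player (S) can force $(v_i)_{i=1}^d$ to be $C$-equivalent to the unit vector basis of $\ell_p^d$.
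\end{dfn}

This property passes to subspaces and to isomorphic copies. We shall rule it out by means of the following condition on a space with a basis.
\begin{itemize}
\item[$(*_D)$] Let $Y$ be a block subspace and $d\in\N$. If integers $N_1,\ldots,N_d$ are named one at a time, each $N_i$ can be answered with a finitely supported unit vector $x_i\in Y$, $x_i>N_i$, so that $x_1<\cdots<x_d$ and $\|x_1+\cdots+x_d\|\le D$.
\end{itemize}

\begin{lem}\label{criterion}
Let $1\le p<\infty$, and let $X$ have an unconditional basis and $\ell_p$ as its uniformly unique joint spreading model with respect to $\mathscr{F}_b(X)$. If $X$ satisfies $(*_D)$ for some $D$, then it is reflexive and has no Asymptotic $\ell_p$ subspace.
\end{lem}

\begin{proof}
No normalized block sequence is equivalent to the basis of $c_0$, by the assumption on models, or to the basis of $\ell_1$, by $(*_D)$. Since the basis is unconditional, James' theorem \cite[Section 1.c]{LT1} shows that $X$ is reflexive.

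Every subspace of $X$ contains an isomorphic copy of a block subspace \cite[Proposition 1.a.11]{LT1}. It therefore suffices to consider the game in a block subspace $Y$. Suppose that (S) names $Y_i$. The quotient map $Y\to Y/Y_i$ has finite rank, and normalized block sequences are weakly null. So there is $N_i$ such that every finitely supported unit vector $x>N_i$ of $Y$ lies within $1/d$ of the unit sphere of $Y_i$. Player (V) takes the answer $x_i$ given by $(*_D)$ and plays a unit vector $v_i\in Y_i$ with $\|v_i-x_i\|\le1/d$. Then $\|v_1+\cdots+v_d\|\le D+1$. As $d$ is arbitrary, $Y$ is not Asymptotic $\ell_p$.
\end{proof}

\section{Measures on compact families of finite sets}\label{s:measures}

We need one fact about measures. It is a variant of \cite[Proposition 3.1]{AGM}, which is also proved by passing to a weak$^*$ limit.

\begin{lem}\label{measures}
Let $\mathcal{K}$ be a compact family of finite subsets of $\N$, and let $(\mu_k)_k$ be a bounded sequence of positive measures on $\mathcal{K}$. Let $P_1<P_2<\cdots$ be finite sets and $\e>0$. There is an infinite $M\subset\N$ such that, for every $k\in M$,
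\[
\mu_k\big(\{G\in\mathcal{K}:\ G\text{ meets }P_{k'}\text{ for some }k'\in M\text{ with }k'<k\}\big)<\e .
\]
\end{lem}

\begin{proof}
We may assume that $(\mu_k)_k$ converges weak$^*$ to a measure $\mu$. The sets $U_N=\{G\in\mathcal{K}:G\not\subset[1,N]\}$ decrease to $\emptyset$, so $\mu(U_N)<\e$ for some $N$. If $P>N$ is finite, the members of $\mathcal{K}$ that meet $P$ form a clopen subset of $U_N$. This subset has $\mu_k$-measure less than $\e$ for all large $k$. We can thus choose the elements of $M$ recursively, beginning with any $k$ such that $P_k>N$.
\end{proof}

\part{The case of $\ell_1$}

\section{Definition of the space $\X$}

Fix a map $K:\N\to\Sc_2$ with the following property:
\begin{equation}\label{coding}
\text{for each $G\in\Sc_2$ there are infinitely many $n$ with $K\equiv G$ on $(n,2n]$.}
\end{equation}
For instance, list $\Sc_2$ as $(G_t)_{t\ge0}$ with every set repeated infinitely often, and put $K(1)=\emptyset$ and $K\equiv G_t$ on $(2^t,2^{t+1}]$.

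\begin{dfn}\label{scheme}
A \emph{scheme} is a finite, possibly empty, sequence $\Phi=(L_r,E_r)_{r=1}^d$ of pairs of non-empty finite subsets of $\N$ such that
\begin{itemize}
\item[(i)] $L_1\le E_1<L_2\le E_2<\cdots<L_d\le E_d$;
\item[(ii)] $K(b)\cap L_r=\emptyset$ whenever $r<s$ and $b\in L_s$.
\end{itemize}
The elements of $\bigcup_rL_r$ are the \emph{labels} of $\Phi$. We write $\Phi>a$ if all labels exceed $a$, and we call $\Phi$ \emph{$\Sc_a$-admissible} if $(E_r)_r$ is.
\end{dfn}

An $\Sc_a$-admissible scheme remains one if we shrink its sets and discard the pairs in which a set has become empty. For $A\subset\N$, let $\Phi|_A$ be the scheme obtained in this way by replacing each $L_r$ with $L_r\cap A$.

\begin{dfn}
For $x\in c_{00}$, $a\in\N$ and a scheme $\Phi=(L_r,E_r)_r$, set
\begin{align}
\Phi(x)&=\sum_r\sum_{b\in L_r}\|E_rx\|_b,\notag\\
\|x\|_a&=|x(a)|+4^{-a}\max\big\{\Phi(x):\ \Phi>a\text{ is an $\Sc_a$-admissible scheme}\big\},\label{seminorm}\\
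\|x\|&=\max\Big\{\sum_{b\in L}\|Ex\|_b:\ L\le E\Big\}.\notag
\end{align}
The space $\X$ is the completion of $(c_{00},\|\cdot\|)$.
\end{dfn}

This is a finite recursion. On vectors supported in $[1,q]$, formula \eqref{seminorm} forces $\|\cdot\|_a=0$ for $a>q$, and then determines $\|\cdot\|_q,\ldots,\|\cdot\|_1$ in turn. Each maximum is over finitely many values. The same downward induction shows that every $\|\cdot\|_a$, and hence every $\Phi(\cdot)$, is a lattice seminorm. Taking $L=E=\{a\}$ gives $\|x\|\ge|x(a)|$. So $\|\cdot\|$ is a lattice norm, and the unit vectors are a $1$-unconditional basis of $\X$.

\begin{lem}\label{basic}
Let $0\ne x\in c_{00}$ and $a\in\N$, and let $\Phi$ be a scheme.
\begin{itemize}
\item[(a)] $\Phi(x)\le\sum_b\|x\|_b$, where $b$ runs over the labels of $\Phi$.
\item[(b)] $\sum_{b\le\min\supp x}\|x\|_b\le\|x\|$.
\item[(c)] If $\Phi>a$ is $\Sc_a$-admissible, then $\Phi(x)\le4^a\|x\|_a$.
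\item[(d)] If $a<x$, there is an $\Sc_a$-admissible scheme $\Psi>\min\supp x$ with
\[
\|x\|_a\le4^{-a}\big(\|x\|+\Psi(x)\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Parts (a)--(c) are immediate from the definitions. For (d), note that $x(a)=0$. Take a scheme attaining the maximum in \eqref{seminorm} and discard the pairs with $E_rx=0$. The first remaining pair, if there is one, contributes at most $\|x\|$. The others form $\Psi$, and their labels exceed $\min\supp x$ by Definition \ref{scheme}(i).
\end{proof}

\section{Outline of proof}

Lemma \ref{basic}(b) gives every normalized block sequence, along a subsequence, a summable profile $(\lim_k\|y_k\|_a)_a$. Together with (d), this shows that half of the norm of $y_k$ is recovered by boundedly many schemes whose labels tend to infinity with $k$. By Lemma \ref{measures}, these schemes can be concatenated after deleting some labels at small cost. The result is a lower $\ell_1$ estimate with constant $4^{-n-1}$ on $\Sc_n$-admissible sets (Section \ref{s:models}).

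A special convex combination of order $n+1$ therefore has norm at least a fixed multiple of $4^{-n}$. Up to harmless errors, its profile is dominated by the original one, translated by $n$ and multiplied by $4^{-n}$. After normalization, the only large labels that matter are thus those in $(n,2n]$ (Section \ref{s:exact}).

Finally, \eqref{coding} lets us choose such vectors one after another so that the interval of each forbids the intervals of the previous ones. A scheme can then detect only one of them, and their sum has norm at most $3$ (Section \ref{s:final}).

\section{Asymptotic models generated by block sequences of $\X$}\label{s:models}

\begin{lem}\label{profile}
Let $(y^i_k)_k$, $1\le i\le l$, be normalized block sequences. After passing to a common subsequence, there are integers $0=q_0<q_1<\cdots$ and a summable sequence $(\beta_a)_a$ of positive numbers such that, for all $i$ and $k$,
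\begin{equation}\label{majorant}
\supp y^i_k\subset P_k:=(q_{k-1},q_k]\qquad\text{and}\qquad\|y^i_k\|_a\le\beta_a\quad\text{for }a\le q_{k-1}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{basic}(b) and a diagonal argument, we may assume that all the limits $\gamma^i_a=\lim_k\|y^i_k\|_a$ exist, and then $\sum_a\gamma^i_a\le1$. Put $\beta_a=2^{-a}+\sum_i\gamma^i_a$. Once $q_{k-1}$ is known, all sufficiently late terms are supported after $q_{k-1}$ and satisfy the finitely many required inequalities. So the subsequence and the $q_k$ can be chosen recursively.
\end{proof}

Whenever this lemma is applied, we write $\tau(n)=\sum_{a>n}\beta_a$. Note that $\tau(n)>0$, that $\tau(n)\to0$, and that $q_k\ge k$.

\begin{prop}\label{lower}
Let $(y^i_k)_k$, $1\le i\le l$, be normalized block sequences. There is an infinite $M\subset\N$ with the following property. For every $n\in\N$ there is $k_n$ such that
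\[
\Big\|\sum_{k\in F}c_ky^{i_k}_k\Big\|\ge4^{-n-1}\sum_{k\in F}|c_k|
\]
for all scalars $c_k$, whenever $k_n\le F\subset M$ and $(y^{i_k}_k)_{k\in F}$ is $\Sc_n$-admissible.
\end{prop}

\begin{proof}
We may assume \eqref{majorant}. Fix $J$ with $\tau(J)<1/6$, and consider only indices $k>J$.

\emph{Step 1: norming each vector.} Let $y=y^i_k$, and choose $L\le E$ with $\sum_{b\in L}\|Ey\|_b=1$. Let $\Phi^i_{k,0}$ be the one-pair scheme $(L,E)$ restricted to the labels greater than $q_{k-1}$. For $1\le j\le J$, let $\Phi^i_{k,j}$ be the scheme that Lemma \ref{basic}(d) gives for $y$ and $a=j$. Thus $\Phi^i_{k,j}>q_{k-1}$ is $\Sc_j$-admissible for $0\le j\le J$. We shrink the second set of each pair to its intersection with $\supp y$. This does not change the values at $y$, and all labels now lie in $P_k$.

Splitting $L$ at $J$ and at $q_{k-1}$, we get
\[
1\le\sum_{j=1}^J4^{-j}\big(1+\Phi^i_{k,j}(y)\big)+\tau(J)+\Phi^i_{k,0}(y).
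\]
This gives the first inequality below, and Lemma \ref{basic}(b),(c) gives the second:
\begin{equation}\label{half}
\frac12\le\sum_{j=0}^J4^{-j}\,\Phi^i_{k,j}(y^i_k)\le2 .
\end{equation}

\emph{Step 2: deleting labels.} The formula
\[
\mu_k(\mathcal{G})=\sum_{i=1}^l\sum_{j=0}^J4^{-j}\,\Phi^i_{k,j}\big|_{K^{-1}(\mathcal{G})}(y^i_k),\qquad\mathcal{G}\subset\Sc_2,
\]
defines a positive measure on $\Sc_2$ of mass at most $2l$. Let $M$ be given by Lemma \ref{measures} for these measures, the intervals $P_k$ and $\e=1/4$. For $k\in M$, delete from $\Phi^i_{k,j}$ every label $b$ such that $K(b)$ meets some $P_{k'}$ with $k'\in M$ and $k'<k$. Call the resulting scheme $\Psi^i_{k,j}$. By \eqref{half},
\[
\sum_{j=0}^J4^{-j}\,\Psi^i_{k,j}(y^i_k)\ge\frac14\qquad(k\in M,\ 1\le i\le l).
\]

\emph{Step 3: concatenation.} Suppose that $n+J<F\subset M$ and that $(y^{i_k}_k)_{k\in F}$ is $\Sc_n$-admissible. Put $x=\sum_{k\in F}c_ky^{i_k}_k$. For $0\le j\le J$, let $\Psi_j$ be the concatenation of the $\Psi^{i_k}_{k,j}$, $k\in F$. It satisfies Definition \ref{scheme}(i) by Step 1, and (ii) by Step 2. It is $\Sc_{n+j}$-admissible by \eqref{convolution}, and $\Psi_j>n+J$. Hence Lemma \ref{basic}(b),(c) yields
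\[
\|x\|\ge\sum_{j=0}^J\|x\|_{n+j}\ge\sum_{j=0}^J4^{-n-j}\sum_{k\in F}|c_k|\,\Psi^{i_k}_{k,j}(y^{i_k}_k)\ge4^{-n-1}\sum_{k\in F}|c_k|.\qedhere
\]
\end{proof}

\begin{cor}\label{models}
Every joint spreading model generated by normalized block sequences of $\X$ is $16$-equivalent to the unit vector basis of $\ell_1$.
\end{cor}

\begin{proof}
Passing to a common subsequence does not change the model. So we may assume \eqref{majorant}, and compute the defining limits along the set $M$ of Proposition \ref{lower}. Any fixed number of vectors with distinct and sufficiently large indices $k$ is $\Sc_1$-admissible. The case $n=1$ of the proposition gives the lower estimate, and the triangle inequality gives the upper one.
\end{proof}

\section{Exact vectors}\label{s:exact}

\begin{dfn}\label{exactdef}
Let $m<n$ be positive integers. A unit vector $x\in c_{00}$ is \emph{$(m,n)$-exact} if $x>2n$ and $\Phi(x)\le2^{-m}$ for every $\Sc_m$-admissible scheme $\Phi>m$ that has no label in $(n,2n]$.
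\end{dfn}

\begin{prop}\label{exact}
Let $Y$ be a block subspace of $\X$ and $m\in\N$. For all sufficiently large $n$, the subspace $Y$ contains an $(m,n)$-exact vector.
\end{prop}

\begin{proof}
Take a normalized block sequence $(y_k)_k$ in $Y$ that satisfies Proposition \ref{lower} with $M=\N$. Passing to a further subsequence, assume also \eqref{majorant}. Set $\beta_a=0$ for $a\le0$. Let $n>m$ be any integer with $128\,\tau(n)\le4^{-m}$. Choose first an integer $R>2n$ and then $0<\delta<1/2$ so that
\[
\eta:=\tau(R)+4^R\delta\le\tfrac12\,4^{-n}\tau(n).
\]

Apply Lemma \ref{scc} to the set $\{q_k:k>\max(R,k_{n+1})\}$. Write the resulting measure as $\lambda(\{q_k\})=c_k$, with support $\{q_k:k\in F\}\in\Sc_{n+1}$, and put
\[
z=\sum_{k\in F}c_ky_k .
\]
Then $q_{k-1}\ge R$ for $k\in F$, so $z>R$. Since $\Sc_n$ is hereditary and spreading, $H\in\Sc_n$ implies $\{q_k:H\cap P_k\ne\emptyset\}\in\Sc_n$. Consequently,
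\begin{equation}\label{small}
\sum_{k\in F,\ H\cap P_k\ne\emptyset}c_k<\delta\qquad(H\in\Sc_n).
\end{equation}
As $y_k>q_{k'}$ for $k'<k$, the sequence $(y_k)_{k\in F\setminus\{\min F\}}$ is $\Sc_{n+1}$-admissible. Also $c_{\min F}<\delta$. Proposition \ref{lower} therefore gives
\begin{equation}\label{znorm}
\|z\|\ge4^{-n-2}(1-\delta)\ge4^{-n-3}.
\end{equation}

We claim that if $1\le a\le R$ and $\Phi=(L_r,E_r)_r>R$ is $\Sc_a$-admissible, then
\begin{equation}\label{claim}
\Phi(z)\le\eta+4^{a-n}\beta_{a-n}.
\end{equation}
Cut $\Phi$ into consecutive pieces whose starting points form a set $H\in\Sc_n$, where the starting point of a piece is $\min E_r$ for its first pair. If $a\le n$, the pieces are the single pairs. If $a>n$, we take them $\Sc_{a-n}$-admissible, using \eqref{convolution}.

For every $k\in F$, Lemma \ref{basic}(b),(c) gives $\Phi(y_k)\le4^R\|y_k\|_R\le4^R$. By \eqref{small}, the indices $k$ with $H\cap P_k\ne\emptyset$ thus contribute at most $4^R\delta$ to $\sum_kc_k\Phi(y_k)$. For any other $k\in F$, the only piece that can be non-zero on $y_k$ is the last one starting at or before $q_{k-1}$.
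\begin{itemize}
\item If $a\le n$, this piece is one pair, so its labels lie in $(R,q_{k-1}]$. Lemma \ref{basic}(a) and \eqref{majorant} give $\Phi(y_k)\le\tau(R)$.
\item If $a>n$, Lemma \ref{basic}(c) and \eqref{majorant} give $\Phi(y_k)\le4^{a-n}\|y_k\|_{a-n}\le4^{a-n}\beta_{a-n}$.
\end{itemize}
Since $\sum_kc_k=1$, this proves \eqref{claim}.

Combining \eqref{claim} with Lemma \ref{basic}(d), we obtain the translation of the profile:
\begin{equation}\label{shift}
\|z\|_a\le4^{-a}\big(\|z\|+\eta\big)+4^{-n}\beta_{a-n}\qquad(1\le a\le R).
\end{equation}

Now let $\Phi$ be as in Definition \ref{exactdef}. By \eqref{claim} with $a=m$, we have $\Phi|_{(R,\infty)}(z)\le\eta$. Estimate the other labels by Lemma \ref{basic}(a) and \eqref{shift}, and then use the choice of $\eta$ and \eqref{znorm}:
\begin{align*}
\Phi(z)&\le\eta+\sum_{a\in(m,n]\cup(2n,R]}\|z\|_a
\le\eta+4^{-m}\big(\|z\|+\eta\big)+4^{-n}\tau(n)\\
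&\le4^{-m}\|z\|+2\cdot4^{-n}\tau(n)
\le\big(4^{-m}+128\,\tau(n)\big)\|z\|\le2^{-m}\|z\|.
\end{align*}
Hence $z/\|z\|$ is $(m,n)$-exact.
\end{proof}

\section{The space $\X$ does not contain Asymptotic $\ell_1$ subspaces}\label{s:final}

\begin{dfn}
Let $x_i$ be $(m_i,n_i)$-exact for $1\le i\le d$, and put $I_i=(n_i,2n_i]$. The sequence $(x_i)_{i=1}^d$ is \emph{dependent} if $x_i\le m_{i+1}$ for $i<d$, and $K\equiv I_1\cup\cdots\cup I_{i-1}$ on $I_i$ for each $i$.
\end{dfn}

In particular, $m_1<I_1<x_1\le m_2<I_2<x_2\le\cdots$.

\begin{prop}\label{dependent}
Every dependent sequence satisfies $\|x_1+\cdots+x_d\|\le3$.
\end{prop}

\begin{proof}
For $a\ge0$ put $u_a=\sum_{i:\,m_i\ge a}x_i$, and let
\[
C=\sup\big\{\Phi(u_a):\ a\ge0,\ \Phi\text{ is an $\Sc_a$-admissible scheme}\big\}.
\]
Then $\|x_1+\cdots+x_d\|=\|u_0\|\le C\le\sum_b\|u_0\|_b<\infty$. For $b\in\N$ we have $u_b(b)=0$, so $\|u_b\|_b\le4^{-b}C$.

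Fix $a\ge0$ and an $\Sc_a$-admissible scheme $\Phi=(L_r,E_r)_r$. For $b\in L_r$,
\[
\|E_ru_a\|_b\le\|u_b\|_b+\sum_{i:\,a\le m_i<b}\|E_rx_i\|_b .
\]
Sum over all labels. If $m_i\ge a$, then $\Phi$ is $\Sc_{m_i}$-admissible, so the exactness of $x_i$ applies to $\Phi|_{(m_i,\infty)\setminus I_i}$. We obtain
\begin{equation}\label{total}
\Phi(u_a)\le\frac C3+\sum_{i:\,m_i\ge a}\Phi|_{(m_i,\infty)}(x_i)\le\frac C3+\sum_{i=1}^d2^{-m_i}+\sum_{i=1}^d\Phi|_{I_i}(x_i).
\end{equation}

Each term of the last sum is at most $1$, by Lemma \ref{basic}(a),(b). Moreover, at most one of them is non-zero. Indeed, suppose that the terms with indices $i<i'$ are both non-zero. Then there are $b\in L_r\cap I_i$ with $E_rx_i\ne0$, and $b'\in L_s\cap I_{i'}$. Since
\[
\max L_r\le\min E_r\le\max\supp x_i<b',
\]
we have $r<s$. But $b\in I_i\subset K(b')$, contrary to Definition \ref{scheme}(ii).

Thus \eqref{total} gives $C\le C/3+2$, that is, $C\le3$.
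\end{proof}

\begin{prop}\label{game}
The space $\X$ satisfies $(*_3)$. Consequently, it is reflexive and has no Asymptotic $\ell_1$ subspace.
\end{prop}

\begin{proof}
Fix a block subspace $Y$ and $d\in\N$. We answer the integers $N_i$ with a dependent sequence. In round $i$, take $m_i\ge\max(d,N_i)$, with $m_i\ge x_{i-1}$ if $i>1$. The intervals $I_1<\cdots<I_{i-1}$ already chosen belong to $\Sc_1$ and lie after $d$, so their union $G$ belongs to $\Sc_2$. By \eqref{coding} and Proposition \ref{exact}, there is $n_i$ such that $K\equiv G$ on $(n_i,2n_i]$ and $Y$ contains an $(m_i,n_i)$-exact vector $x_i$. Proposition \ref{dependent} now gives $(*_3)$. The second assertion follows from Corollary \ref{models} and Lemma \ref{criterion}.
\end{proof}

\begin{rem}\label{trees}
The question closing Part 1 of \cite{AGMM} asks for a space with a unique $\ell_1$ asymptotic model in which every block subspace contains an $\ell_p$ or $c_0$ block tree of height at least $\omega^\xi$, for a given countable ordinal $\xi$. The construction above provides one in the case of $c_0$.

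Let $\Sc_\xi$ be the Schreier family of order $\xi$, which is compact, hereditary and spreading, and has height $\omega^\xi$ \cite{AA}. As the range of $K$, use the compact family of all unions of $\Sc_\xi$-admissible sequences in $\Sc_1$. Up to and including Proposition \ref{dependent}, only the compactness of this range was used. Given a block subspace, choose vectors $x_G$ in it, for $G=\{g_1<\cdots<g_i\}\in\Sc_\xi$, by recursion on $i$. Namely, let $x_G$ extend the dependent sequence $x_{\{g_1\}},\ldots,x_{\{g_1,\ldots,g_{i-1}\}}$, with $m_i\ge g_i$. This is possible as in the last proof, since $\min I_r>g_r$ for $r<i$ makes $(I_r)_{r<i}$ an $\Sc_\xi$-admissible sequence. By Proposition \ref{dependent} and unconditionality, every branch is $3$-equivalent to the unit vector basis of $\ell_\infty^i$, where $i$ is its length.
\end{rem}

\part{The case of $\ell_p$ for $1<p<\infty$}

\section{The space $\X^{(p)}$}

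We use the convexification procedure of Figiel and Johnson \cite{FJ}. For a scalar $t$ put $t^{[p]}=\sign(t)|t|^p$, and define $x^{[p]}$ coordinatewise for $x\in c_{00}$. Since $\|\cdot\|$ is a lattice norm, so is
\[
\|x\|_{(p)}=\big\|x^{[p]}\big\|^{1/p};
\]
see \cite[Section 1.d]{LT2}. Let $\X^{(p)}$ be the completion of $c_{00}$ in this norm. The unit vectors are a $1$-unconditional basis of it, and $\X^{(1)}=\X$.

\begin{proof}[Proof of Theorem \ref{main}]
The map $x\mapsto x^{[p]}$ is a bijection of $c_{00}$. It preserves supports, and $x$ is a unit vector of $\X^{(p)}$ exactly when $x^{[p]}$ is a unit vector of $\X$. For successive vectors $y_k$ we have $(\sum_kc_ky_k)^{[p]}=\sum_kc_k^{[p]}y_k^{[p]}$, and hence
\begin{equation}\label{convexify}
\Big\|\sum_kc_ky_k\Big\|_{(p)}^p=\Big\|\sum_kc_k^{[p]}y_k^{[p]}\Big\| .
\end{equation}

If normalized block sequences generate a joint spreading model in $\X^{(p)}$, then by \eqref{convexify} their images generate one in $\X$. Corollary \ref{models} shows that the former model is $16^{1/p}$-equivalent to the unit vector basis of $\ell_p$. This proves (i).

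The same map carries the linear span of a block sequence $(y_k)_k$ onto that of $(y_k^{[p]})_k$. By Proposition \ref{game} and \eqref{convexify}, the space $\X^{(p)}$ therefore satisfies $(*_D)$ with $D=3^{1/p}$. Lemma \ref{criterion} gives reflexivity and (ii).
\end{proof}

\end{document}
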